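# Spontaneous Magnetization of the O(3) Ferromagnet: Two Further Orders and the First Logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study three-dimensional ferromagnets with broken symmetry O(3) → O(2) by means of effective Lagrangians. The low-temperature series for the spontaneous magnetization has been known up to order $T^{9/2}$. We extend it to order $T^{11/2}$ and express the new coefficients through the spin and the exchange integral of the simple cubic Heisenberg model. We then show that the series is not a power series in $T^{1/2}$. Three-magnon scattering generates a five-loop term $T^{15/2}\ln T$, and no logarithm occurs earlier. Its coefficient is obtained in closed form and depends only on the zero-temperature magnetization and the spin stiffness.

## I. Introduction

The standard microscopic model of a ferromagnet is

$$\mathcal H=-J\sum_{n.n.}\vec S_m\cdot\vec S_n-\mu H\sum_nS_n^3,\qquad J>0. \tag{1.1}$$

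Dyson [1] found that its spontaneous magnetization contains the free-magnon terms $T^{3/2},T^{5/2},T^{7/2}$, and that the magnon interaction first appears at order $T^4$. Hofmann [2] derived this structure from the effective Lagrangian of Leutwyler [3], evaluating the free energy to order $p^{10}$.

The furthest extension we know of is also due to Hofmann [4,5], who reached order $p^{11}$. There a three-loop graph, evaluated numerically, gives a term $T^{9/2}$ in the magnetization. He also argued that the series continues in steps of $T^{1/2}$. A lattice version of the effective theory was studied in Ref. [6]. Mathematical proofs have been given for the leading term of the free energy [7] and, in recent preprints, for the magnetization through $T^{5/2}$ [8].

The present paper makes two advances. First, we evaluate the free energy to order $p^{13}$, which gives the $T^5$ and $T^{11/2}$ terms of the magnetization. The three-loop contributions, including that of Ref. [4], become explicit convergent sums. Second, we locate and compute the first logarithm:

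$$\frac{\Sigma(T)}{\Sigma}\bigg|_{\log}=\frac{136\pi-199\sqrt3}{3\cdot2^{19}\,\pi^{15/2}\,\Sigma^5}\;\zeta(\tfrac52)\Big[2\zeta(\tfrac32)\zeta(\tfrac72)+\zeta^2(\tfrac52)\Big]\Big(\frac T\gamma\Big)^{15/2}\ln T. \tag{1.2}$$

Here $\Sigma$ is the magnetization at $T=0$, and $\gamma k^2$ is the leading magnon energy.

Several of our tools come from the dilute Bose gas. Triple sums like ours appear in the work of Huang, Yang and Luttinger [9]. The logarithm is the analog of Wu's [10], which Braaten and Nieto [11] traced to the two-loop running of a three-body coupling. For magnons the interaction vanishes at zero momentum and is not Galilean invariant. The divergence therefore appears only at eighth order in the momenta and involves three partial waves.

As in Refs. [2,4,5], we work in perturbative effective field theory. We do not claim mathematical error bounds for the lattice model.

## II. Power Counting and Effective Lagrangian

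In terms of the unit vector $U^i=(U^a,U^3)$, the first two pieces of the effective Lagrangian are [2,3]

$$\begin{aligned}\mathcal L^2_{eff}&=\Sigma\frac{\varepsilon_{ab}\,\partial_0U^aU^b}{1+U^3}+\Sigma\mu HU^3-\tfrac12F^2\partial_rU^i\partial_rU^i,\\ \mathcal L^4_{eff}&=l_1(\partial_rU^i\partial_rU^i)^2+l_2(\partial_rU^i\partial_sU^i)^2+l_3\,\Delta U^i\Delta U^i .\end{aligned} \tag{2.1}$$

We keep the assumptions of Ref. [2]. Parity is conserved, the subleading pieces are O(3) invariant, and the equation of motion has been used to remove time derivatives and $H$ from them. On a cubic lattice $\mathcal L^4_{eff}$ also contains anisotropic terms. It enters the interaction at orders $p^{10}$ and $p^{13}$ only linearly, so the $l_i$ may be taken to describe its rotational average.

We use dimensional regularization with $d=3-2\epsilon$, and write $g=1/\Sigma$, $\sigma=\mu H/T$ and $\int_k=\int d^dk/(2\pi)^d$. We set $\gamma=F^2/\Sigma=1$ until Sec. VI.

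It is convenient to pass to Dyson–Maleev variables [1,12],

$$U^3=1-g\bar aa,\qquad U^1-iU^2=\sqrt{2g}\,\bar a,\qquad U^1+iU^2=\sqrt{2g}\,a\,(1-\tfrac12g\bar aa).$$

This change of variables is local, so its Jacobian is trivial in dimensional regularization. Up to a total derivative, the leading Euclidean Lagrangian becomes exactly

$$-\Sigma\mu H+\bar a(\partial_4-\Delta+\mu H)a+\tfrac12g\,\bar a^2\,\partial_ra\,\partial_ra. \tag{2.2}$$

The shift $a\to a+\text{const}$ is a complexified spin rotation. Hence, at every order, *each interaction vertex vanishes when one of its incoming momenta does.*

Write the four-magnon term as $\frac12V\bar a\bar aaa$, with $k_1,k_2$ incoming and $k_3,k_4$ outgoing. Through order $p^4$,

$$V=\tfrac g2\big[\omega(k_1-k_3)+\omega(k_1-k_4)-\omega(k_3)-\omega(k_4)\big]-g^2\big[(4l_1+2l_2)\Omega+4l_2\lambda\lambda'\big], \tag{2.3}$$

where

$$\omega(k)=k^2+\eta k^4,\quad\eta=-2gl_3,\quad\lambda=k_1\!\cdot k_2,\quad\lambda'=k_3\!\cdot k_4,$$
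$$\Omega=(k_1\!\cdot k_3)(k_2\!\cdot k_4)+(k_1\!\cdot k_4)(k_2\!\cdot k_3).$$

At leading order $V=-g\lambda$.

A vacuum graph with $L$ loops and vertices from $\mathcal L^{2n_i}_{eff}$ equals $T^{\nu/2}$ times a function of $\sigma$, with

$$\nu=2+dL+\sum_i(2n_i-2). \tag{2.4}$$

At fixed $\sigma>0$, a logarithm of $T$ can therefore arise only together with an ultraviolet pole. As usual, these poles are those of zero-temperature subgraphs. They are restricted by two facts.

1. One-loop integrals have no pole at $d=3$, since a term of degree $-3$ in the loop momentum is odd.
2. The zero-temperature propagator is retarded and magnon number is conserved. A cut at fixed time through a graph with $n$ incoming legs thus meets at most $n$ lines. There are no self-energy loops, and the irreducible four-point graphs are products of one-loop bubbles.

A pole thus requires at least six legs and two loops. Its counterterm has at least eight derivatives, and closing its legs adds at least three loops, so $\nu\ge17$. Equality holds only for two-loop six-point subgraphs built from $\mathcal L^2_{eff}$. Counterterms have an even number of derivatives, so the next possibility is $\nu=19$.

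## III. Evaluation of the Free Energy Density

The one-loop graphs sum to the free energy density $z_{free}$ of an ideal Bose gas with the full dispersion relation. We consider the remainder, writing $n(k)$ for the Bose factor, $x_i=k_i^2$ and $\mathrm{Li}_s=\mathrm{Li}_s(e^{-\sigma})$.

### A. Two loops

The two-loop graphs sum to

$$z^{(2)}=\int_{k_1}\!\int_{k_2}n(k_1)\,n(k_2)\,V(k_1k_2\to k_1k_2). \tag{3.1}$$

Only terms of $V$ that are even in each momentum survive, and they vanish at $k_1=0$ and at $k_2=0$. The leading vertex thus drops out. The terms of degree $(2,2)$ give the result of Ref. [2],

$$z_{10}=-\frac{3g^2(8l_1+6l_2+5l_3)}{128\pi^3}\,\mathrm{Li}^2_{5/2}\,T^5 .$$

At order $p^{12}$ we have the terms of degree $(2,4)$ and $(4,2)$, and the $k^4$ correction to one Bose factor. All yield the same function of $\sigma$:

$$z_{12}=-\frac{l_*}{(4\pi)^3}\,\mathrm{Li}_{5/2}\,\mathrm{Li}_{7/2}\,T^6. \tag{3.2}$$

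This defines one new combination $l_*$ of coupling constants, which we compute in Sec. V.

### B. Three loops

There are three topologies at orders $p^{11}$ and $p^{13}$. The chain of three loops contains a tadpole of the leading vertex, proportional to $\int_k k\,n(k)=0$. The graph with a six-magnon vertex vanishes below order $p^{15}$, because that vertex would have to be at least quadratic in each of three momenta.

The remaining graph is the usual second-order term

$$-\,\mathrm P\!\int VV'\,\frac{n_1n_2(1+n_3+n_4)}{\omega_3+\omega_4-\omega_1-\omega_2},$$

where $V'$ is the reversed vertex and $k_4=k_1+k_2-k_3$. The part with two Bose factors is the real part of a zero-temperature bubble, which is zero at $d=3$. Therefore

$$z^{(3)}=-2\,\mathrm P\!\int_{k_1}\!\int_{k_2}\!\int_{k_3}\frac{n_1n_2n_3\,VV'}{\omega_3+\omega_4-\omega_1-\omega_2}. \tag{3.3}$$

At leading order the denominator is $2Z$, with $Z=(k_3-k_1)\cdot(k_3-k_2)=\lambda-\lambda'$.

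We expand the Bose factors in geometric series, scale out $T$, and define

$$\langle f\rangle=(4\pi)^{9/2}\int_{k_1}\!\int_{k_2}\!\int_{k_3}e^{-rx_1-sx_2-tx_3}f,\qquad r,s,t=1,2,\dots$$

Singular factors are understood as principal values or finite parts.

The terms linear in $\eta$ follow from Eq. (2.3) and $x_4=x_1+x_2-x_3+2Z$:

$$\begin{aligned}\delta V&=g\eta\,[\,2\Omega-2\lambda(x_1+x_2+Z)-x_1x_2],\\ \delta V'&=g\eta\,[\,2\Omega-2\lambda'(x_1+x_2+Z)-x_3x_4],\\ \delta(\omega_3+\omega_4-\omega_1-\omega_2)&=2\eta\,[(x_3-x_1)(x_3-x_2)+2Z(x_1+x_2-x_3+Z)].\end{aligned}$$

Together with the variation of the Bose factors, they change $VV'/2Z$ by $\frac12g^2\eta\,\mathcal J$. Dropping $2\lambda\lambda'+2\lambda x_3$, whose average is zero, we have

$$\begin{aligned}\mathcal J={}&-\frac{2\Omega(\lambda+\lambda')}Z+\big[2(x_1+x_2+x_3)-rx_1^2-sx_2^2-tx_3^2\big]\frac{\lambda\lambda'}Z\\&+\frac{2\lambda x_1x_2}Z-x_1x_2-\frac{\lambda^2(x_3-x_1)(x_3-x_2)}{Z^2}.\end{aligned} \tag{3.4}$$

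All the averages can be done in closed form. Let $X,Y$ be centered Gaussian three-vectors with covariances $C_{11},C_{22},C_{12}$ per component. Then

$$\overline{e^{i\theta X\cdot Y}}=\big[1-2i\theta C_{12}+\theta^2(C_{11}C_{22}-C_{12}^2)\big]^{-3/2}.$$

Integrating over $\theta>0$ with weights $1$ and $\theta$ gives

$$\overline{(X\cdot Y)^{-1}}=\frac{C_{12}}{C_{11}C_{22}},\qquad\overline{(X\cdot Y)^{-2}}=-\frac1{C_{11}C_{22}}.$$

Put $A_i=k_i\cdot k_3$ and $\mathcal E=\exp(2\xi\lambda+2\xi_1A_1+2\xi_2A_2)$. Taking $X=k_3-k_1$ and $Y=k_3-k_2$, we obtain the generating functions

$$\Big\langle\frac{\mathcal E}Z\Big\rangle=\frac{2P_3}{P_1P_2\sqrt m},\qquad\Big\langle\frac{\mathcal E}{Z^2}\Big\rangle=-\frac{4\sqrt m}{P_1P_2}, \tag{3.5}$$

with

$$\begin{aligned}P_1&=r(s+t-2\xi_2)-(\xi+\xi_1)^2,\qquad P_2=s(r+t-2\xi_1)-(\xi+\xi_2)^2,\\P_3&=rs+t\xi-s\xi_1-r\xi_2+\xi_1\xi_2-\xi(\xi+\xi_1+\xi_2),\\m&=rst-t\xi^2-s\xi_1^2-r\xi_2^2-2\xi\xi_1\xi_2 .\end{aligned}$$

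With $t_1=r+t$, $t_2=s+t$ and $\Phi=t^{1/2}(rs)^{-3/2}/(t_1t_2)$, differentiation gives

$$\begin{aligned}\langle\lambda/Z\rangle&=\Phi,\\ \langle\lambda^2/Z\rangle&=-\frac1{2t}\langle\lambda^2/Z^2\rangle=\frac\Phi t\Big(\frac r{t_1}+\frac s{t_2}-\frac12\Big),\\ \langle\lambda^3/Z\rangle&=\frac{3\Phi}{2rs}\Big(\frac r{t_1}+\frac s{t_2}+\frac12\Big),\\ \langle\lambda A_1/Z\rangle&=\frac\Phi t\Big(\frac12-\frac r{t_1}+\frac s{t_2}\Big),\\ \langle\lambda A_1A_2/Z\rangle&=\frac\Phi t\Big(\frac{2r}{t_1^2}+\frac{2s}{t_2^2}+\frac t{t_1t_2}+\frac1{4t}-\frac1{t_1}-\frac1{t_2}\Big).\end{aligned}$$

Factors $x_1,x_2,x_3$ are generated by $-\partial_r,-\partial_s,-\partial_t$. The identities

$$\Omega=\lambda(A_1+A_2)+A_1x_2+A_2x_1-2A_1A_2,\qquad A_1+A_2=x_3+\lambda-Z$$

reduce every average we need to this list and to ordinary Gaussian moments.

Only the part symmetric in $r,s,t$ contributes to the sums. We therefore use

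$$e_1=r+s+t,\quad e_2=rs+st+tr,\quad e_3=rst,\quad\Pi=(r+s)(s+t)(t+r).$$

Averaged over permutations, $\langle\lambda\lambda'/Z\rangle$, $\langle\Omega(\lambda+\lambda')/Z\rangle$, $\langle\lambda\lambda'(\lambda+\lambda')/Z\rangle$ and $\langle\mathcal J\rangle$ equal $e_3^{-3/2}$ times, respectively,

$$\begin{aligned}R_0&=\frac{2e_3(e_1^2+e_2)}{3\Pi^2},\qquad R_1=\frac{4(2e_1^2e_2-e_1e_3-3e_2^2)}{3\Pi^2},\qquad R_2=-\frac{2(e_1e_3+e_2^2)}{\Pi^2},\\R_3&=\frac{13e_2^2+4e_1e_3-31e_1^2e_2}{6\Pi^2}+\frac{4(e_1e_2^3-2e_1^2e_2e_3-2e_2^2e_3-e_1^4e_3)}{3\Pi^3}.\end{aligned} \tag{3.6}$$

The three-loop contributions are thus

$$\begin{aligned}z_{11}&=-\frac{g^2T^{11/2}}{(4\pi)^{9/2}}\sum_{r,s,t\ge1}\frac{e^{-e_1\sigma}}{e_3^{3/2}}\,R_0,\\z_{13}&=-\frac{g^3T^{13/2}}{(4\pi)^{9/2}}\sum_{r,s,t\ge1}\frac{e^{-e_1\sigma}}{e_3^{3/2}}\big[(4l_1+2l_2)R_1+4l_2R_2-2l_3R_3\big].\end{aligned} \tag{3.7}$$

For $r\le s\le t$ we have $\Pi\ge st^2$, so each $e_1R_i$ is bounded. The sums and their first $\sigma$-derivatives therefore converge absolutely down to $\sigma=0$.

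Refs. [4,5] write $z_{11}=-\frac12g^2j(\sigma)T^{11/2}$ and find $j(0)=1.07\times10^{-5}$ numerically. Our terms with $e_1\le7$ add up to $0.79\times10^{-5}$. A rough extrapolation of the tail as $e_1^{-5/2}$ adds $0.28\times10^{-5}$, consistent with their value.

## IV. Interlude: Three-Magnon Scattering and the Logarithm

By Sec. II, the logarithm at order $p^{17}$ is fixed by the two-loop pole of the six-point function of the theory (2.2). There are no poles in functions with fewer legs. Moreover, counterterms proportional to the equation of motion give only scaleless integrals when their legs are closed. It is therefore enough to know the on-shell amplitude $\mathcal A$.

### A. The two-loop amplitude

Consider $k_1k_2k_3\to k_1'k_2'k_3'$ at total momentum $P$ and energy $E$. For a spectator of momentum $p$, define

$$\begin{aligned}D(p,p')&=p^2+p'^2+(P-p-p')^2-E-i0,\qquad\lambda(p)=\tfrac12D(p,0),\\K(p,p')&=\frac{p'\cdot(P-p-p')}{D(p,p')}=\frac{\lambda(p)}{D(p,p')}-\frac12,\qquad B(p)=\int_{p'}\frac1{D(p,p')}.\end{aligned}$$

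On shell, $\lambda_j\equiv\lambda(k_j)$ is the scalar product of the other two momenta, and $\sum_j\lambda_j=\lambda(0)\equiv\lambda_0$.

Let $f(p)$ be the symmetric three-magnon wave function, multiplied by the scalar product of a pair's momenta and integrated over their relative momentum. The Schrödinger equation takes a form similar to that of Ref. [13]:

$$f(p)=2\sum_j\lambda_j(2\pi)^d\delta(p-k_j)+g\lambda(p)B(p)f(p)+2g\int_{p'}K(p,p')f(p').$$

The amplitude is $\mathcal A=-g\sum_if(k_i')$.

Two loops correspond to order $g^4$. Iterations that begin or end with a bubble are products of one-loop integrals and have no pole. With $\simeq$ denoting equality of poles,

$$\mathcal A\simeq-8g^4\int_p\tilde u(p)\Big[\lambda(p)B(p)u(p)+2\int_{p'}K(p,p')u(p')\Big], \tag{4.1}$$

where $u(p)=\sum_j\lambda_jK(p,k_j)$ and $\tilde u(p)=\sum_iK(k_i',p)$.

As it stands, this integral diverges with the fifth power of the momentum, but most of the divergence cancels. Let $u'$ be $u$ with $k_j$ replaced by $k'_j$. The second form of $K$ gives

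$$\tilde u=\frac{u'}{\lambda}+u_0,\qquad u_0(p)=\frac{\lambda_0}{2\lambda(p)}-\frac32 .$$

The identity $\lambda(p)+\lambda(p')+\lambda(P-p-p')=\lambda_0+D(p,p')$ implies

$$\int_p\frac{\lambda(p)}{D(p,p')}=\tfrac12[\lambda_0-\lambda(p')]B(p'),$$

and consequently

$$u_0(p')\lambda(p')B(p')+2\int_pu_0(p)K(p,p')=-\lambda_0B(0).$$

The right side does not depend on $p'$, so $u_0$ contributes only a product of one-loop integrals. The same is true of the second term in $K/\lambda=1/D-1/(2\lambda)$. We are left with

$$\mathcal A\simeq-8g^4\Big[\int_pu'(p)B(p)u(p)+2\int_p\int_{p'}\frac{u'(p)\,u(p')}{D(p,p')}\Big]. \tag{4.2}$$

This is symmetric between the initial and final states, and it diverges only quadratically.

### B. The pole

Put $c=P/3$, $k_j=c+q_j$, $p=c+q$ and $E_r=\sum_jq_j^2$. Then

$$2u=\sum_j\frac{\lambda_j\,k_j\cdot(c-q_j-q)}{q^2+q\cdot q_j+q_j^2-E_r/2}.$$

This vanishes when any $k_j$ does, as spin symmetry requires. For large $q=|q|\hat n$,

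$$2u=-\frac{m_1\cdot\hat n}{|q|}+\frac{m_0+\hat n\cdot m_2\,\hat n}{q^2}-\frac{m_3\cdot\hat n+(f\text{ wave})}{|q|^3}+\dots, \tag{4.3}$$

with

$$\begin{aligned}m_1&=\sum_j\lambda_jk_j,\qquad m_0=\sum_j\lambda_j\,k_j\cdot(c-\tfrac23q_j),\qquad m_2=\sum_j\lambda_j\,\{k_j\otimes q_j\},\\m_3&=\sum_j\lambda_j\Big[\big(k_j\cdot(c-\tfrac35q_j)\big)\,q_j+\big(\tfrac12E_r-\tfrac45q_j^2\big)k_j\Big].\end{aligned}$$

The braces denote the symmetric traceless part.

In these variables the kernel is rotation invariant:

$$D=2(q^2+q'^2+q\cdot q')-E_r,$$
$$B=-\frac1{8\pi}\sqrt{\tfrac34q^2-\tfrac12E_r}=-\frac{\sqrt3\,|q|}{16\pi}+\frac{\sqrt3\,E_r}{48\pi|q|}+\dots$$

The $f$ wave has no partner in the leading term of Eq. (4.3), so it does not contribute to the pole. Subintegrations have no poles. The pole therefore comes from the terms of overall degree zero when both loop momenta are large.

At $E_r=0$, the operator $B+2/D$ maps $|q|^{-n}P_l$ into $\kappa_l|q|^{1-n}P_l$, where $P_l$ is a Legendre polynomial. Set $\hat n\cdot\hat n'=2\cos\theta$ and $\beta=2-n$, and use

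$$\int_0^\infty\frac{y^\beta\,dy}{1+2y\cos\theta+y^2}=\frac{\pi\sin\beta\theta}{\sin\pi\beta\,\sin\theta}.$$

This gives

$$\kappa_l=\frac1{2\pi\sin\pi\beta}\int_{\pi/3}^{2\pi/3}d\theta\,P_l(2\cos\theta)\sin\beta\theta-\frac{\sqrt3}{16\pi}.$$

We need the limits $\beta\to0$ for $l=0,2$ and $\beta\to\pm1$ for $l=1$. All of them are finite.

The part of the operator linear in $E_r$ maps $|q|^{-1}P_1$ into $\kappa_EE_r\,q^{-2}P_1$, where, with $x=2\cos\theta$,

$$\kappa_E=-\frac1{8\pi^2}\int_{-1}^1dx\,x\,\frac{d}{dx}\frac\theta{\sin\theta}+\frac{\sqrt3}{48\pi}.$$

The integrals are elementary:

$$\kappa_0=-\kappa_1=\frac{4\pi-3\sqrt3}{48\pi},\qquad\kappa_2=\frac{10\pi-21\sqrt3}{48\pi},\qquad\kappa_E=\frac{2\pi-3\sqrt3}{48\pi}. \tag{4.4}$$

The last radial integral is $(2\pi^2)^{-1}\int^\infty dq\,q^{-1-4\epsilon}$. Hence $\mathcal A\simeq\mathcal R/(4\epsilon)$, with

$$\mathcal R=-\frac{g^4}{\pi^2}\Big[\kappa_0m_0m_0'+\tfrac2{15}\kappa_2\,\mathrm{tr}\,m_2m_2'+\tfrac13\kappa_1(m_1\!\cdot m_3'+m_3\!\cdot m_1')+\tfrac13\kappa_EE_r\,m_1\!\cdot m_1'\Big]. \tag{4.5}$$

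This polynomial of degree eight determines the running of the six-magnon couplings in $\mathcal L^8_{eff}$.

The normalization can be checked on the Bose gas with mass $M=\frac12$ and scattering length $a_s$. There $-g\,k_1\cdot k_2$ is replaced by $4\pi a_s/M$, and $u\to3/(2q^2)$, so only $\kappa_0$ contributes. Equation (4.2) then gives $\mathcal R=-384\pi(4\pi-3\sqrt3)a_s^4/M$, which is the known coefficient [10,11].

### C. The thermal average

We now set $k_j'=k_j$ and average over the three directions independently. Each term of $\mathcal R$ is a product of two factors $\lambda_jk_j$, both linear in each of $k_1,k_2,k_3$, and a quadratic form in the momenta. The mixed terms of this form average to zero. The result is therefore a multiple of $x_1x_2x_3(x_1+x_2+x_3)$.

To find the multiple, take unit vectors and keep only $k_3\equiv k$ in the quadratic form. This amounts to

$$c=\tfrac13k,\qquad q_1=q_2=-\tfrac13k,\qquad q_3=\tfrac23k,\qquad E_r=\tfrac23 .$$

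Write $X=k_1\cdot k_2$ and $\lambda_1k_1+\lambda_2k_2=Yk+\chi$, with $\chi\perp k$. Then

$$\begin{aligned}m_0&=\tfrac19(5Y-X),&m_1&=(X+Y)k+\chi,\\m_2&=\tfrac13\{(2X-Y)\,k\otimes k-\chi\otimes k\},\qquad&m_3&=\tfrac1{45}[3(Y-X)k+11\chi].\end{aligned}$$

The angular averages are $\overline{X^2}=\frac13$, $\overline{XY}=\frac29$ and $\overline{Y^2}=\overline{\chi^2}=\frac49$. They give

$$\overline{m_0^2}=\frac{83}{729},\qquad\overline{\mathrm{tr}\,m_2^2}=\frac{22}{243},\qquad\overline{m_1\!\cdot m_3}=\frac{47}{405},\qquad E_r\overline{m_1^2}=\frac{10}9 .$$

The bracket in Eq. (4.5) becomes $(415\kappa_0+44\kappa_2+282\kappa_1+1350\kappa_E)/3645$, so that

$$\overline{\mathcal R}=-g^4\,\frac{136\pi-199\sqrt3}{6480\,\pi^3}\;x_1x_2x_3(x_1+x_2+x_3). \tag{4.6}$$

The counterterm is $-\Lambda^{-4\epsilon}\mathcal R/(4\epsilon)$, where $\Lambda$ is the renormalization scale. It enters the free energy through the integral $\frac16\int n_1n_2n_3$. The five-loop graphs have the opposite pole and, by Eq. (2.4), carry $T^{-2\epsilon}$ in place of $\Lambda^{-4\epsilon}$. The sum thus contains

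$$\frac1{12}\ln\frac{T_0}T\int_{k_1}\!\int_{k_2}\!\int_{k_3}n_1n_2n_3\,\overline{\mathcal R},\qquad T_0=\Lambda^2 .$$

The required moments are

$$\int_kn\,k^2=\frac32\,\frac{T^{5/2}\,\mathrm{Li}_{5/2}}{(4\pi)^{3/2}},\qquad\int_kn\,k^4=\frac{15}4\,\frac{T^{7/2}\,\mathrm{Li}_{7/2}}{(4\pi)^{3/2}},$$

and we arrive at

$$z_{\log}=-\frac{136\pi-199\sqrt3}{3\cdot2^{19}\,\pi^{15/2}}\;g^4\,\mathrm{Li}_{5/2}^2\,\mathrm{Li}_{7/2}\;T^{17/2}\ln\frac{T_0}T. \tag{4.7}$$

Since $136\pi-199\sqrt3\approx82.58$, the logarithm is indeed present.

## V. Coupling Constants of the Simple Cubic Ferromagnet

We now fix $l_1,l_2,l_3$ and $l_*$ for the model (1.1), with unit lattice spacing and each bond counted once. Then $\Sigma=S$ and $\gamma=JS$, and in our units $\omega(k)=2\sum_i(1-\cos k_i)$.

The two-magnon problem on this lattice is exactly solvable [1,14]. For momenta $K/2\pm q$, put

$$C_i=\cos q_i,\qquad c_i=\cos(K_i/2),\qquad b=C-c,\qquad E_q=4\sum_i(1-c_iC_i).$$

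The Dyson–Maleev vertex is $-2g\,C'\cdot b$, where the prime refers to the final state. Because the bubbles of the effective theory have no real part, its on-shell vertex equals the lattice ladder sum taken with principal values:

$$V=-2g\,C'\cdot(1-gM)^{-1}b,\qquad M_{ij}=2\,\mathrm P\!\int_q\frac{b_iC_j}{E_q-E}.$$

Here and below, $q$ runs over the Brillouin zone. Define $G_j=2\,\mathrm P\!\int_qC_j/(E_q-E)$ and let $\hat\lambda$ be the on-shell value of $c\cdot b$. Since $E_q+4\,c\cdot b$ is independent of $q$, we have $M^Tc=\hat\lambda G$. Therefore

$$V=-2g\,C'\cdot b-2g^2(\hat\lambda G+M^Tb')\cdot(1-gM)^{-1}b. \tag{5.1}$$

With $y_i=1-C_i$ and $y=\sum_iy_i$, only two lattice constants occur:

$$w=3\int_q\frac1y-1\approx0.5164,\qquad\Gamma=\frac14\int_q\frac{(y_1-y_2)^2}y\approx0.0926 .$$

At threshold, $G_j=w/6$ and $M=\Gamma P_\perp$, where $P_\perp$ projects orthogonally to $(1,1,1)$. Thus $(1-gM)^{-1}$ becomes $N=1+(\rho-1)P_\perp$, with $\rho=S/(S-\Gamma)$.

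**Order $p^4$.** The first term of Eq. (5.1) is the first term of Eq. (2.3) with the lattice dispersion, whose rotational average has $\eta=-1/20$. In the second term, $b_i\approx\frac12k_{1i}k_{2i}$, and the rotational average of $b'\cdot P_\perp b$ is $\Omega/20-\lambda\lambda'/30$. Comparison with Eq. (2.3) gives

$$\frac{l_1}\gamma=\frac{\rho\Gamma}{30}-\frac w{96},\qquad\frac{l_2}\gamma=\frac w{48}-\frac{\rho\Gamma}{60},\qquad\frac{l_3}\gamma=\frac S{40}. \tag{5.2}$$

In particular, $8l_1+6l_2+5l_3=\gamma SQ/8$, where

$$Q=1+\tfrac43(\rho-1)+\frac w{3S}$$

is Dyson's factor [1].

**Order $p^6$.** We insert Eq. (5.1) into Eq. (3.1). Let $\bar\omega=\int_kn\,\omega$, $v_2=\int_kn\,k_x^2$ and $v_4=\int_kn\,k_x^2k_y^2$. Use the threshold values of $G$ and $M$, but the exact $b_i=2\sin\frac{k_{1i}}2\sin\frac{k_{2i}}2$. The integrals of $C\cdot b$, $b\cdot P_\perp b$ and $\hat\lambda\sum_ib_i$ are then $\bar\omega^2/24$, $\bar\omega^2/18$ and $\bar\omega^2/12-9v_2v_4/16$. They contribute

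$$-\tfrac1{12}gQ\bar\omega^2+\tfrac3{16}g^2w\,v_2v_4 .$$

The variations of $G$ and $M$, which are linear in $K_i^2$ and $E$, add the integral of

$$-2g^2\big[\hat\lambda\,\delta G\cdot Nb+g\hat\lambda\,G\cdot\delta M\,Nb+b\cdot N\,\delta M\,Nb\big]. \tag{5.3}$$

Here $\hat\lambda\approx\sum_ib_i$, and only the products $b_i^2$ survive. Integration against $b_1^2$ gives a factor $\frac12v_2v_4$ and replaces $K_i^2$ by $1+2\delta_{i1}$ and $E$ by $5$. With $\phi=y_1-y/3$, this means

$$\delta\frac1{E_q-E}\to\frac{5+\frac53y+2\phi}{32y^2},\qquad-\delta c_i\to\frac{1+2\delta_{i1}}8 .$$

The necessary integrals follow from cubic symmetry and from $\int_q\partial_{q_1}(h\sin q_1/y^n)=0$, with $h=1,\,y_2,\,y_2y_3$ and $n=1,2$:

$$\int_q\frac{\phi^2}y=\frac{4\Gamma}3,\quad\int_q\frac{\phi^2}{y^2}=\frac{1-w}9,\quad\int_q\frac{\phi^3}{y^2}=\frac{12\Gamma-2w}9,\quad\int_q\frac1{y^2}=\frac{1+7w-12\Gamma}{72}.$$

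The last is a finite part. In units of $v_2v_4/96$, the three terms in the bracket of Eq. (5.3) are

$$\tfrac58(7w-7-12\Gamma)-2\rho(1-w),\qquad4w(\rho-1),\qquad\rho(6w-2+16\Gamma)+\rho^2(5-9w+44\Gamma).$$

Altogether, $z^{(2)}=-gQ\bar\omega^2/12-g^2Q_1v_2v_4/48$ to this order, where

$$Q_1=-\tfrac18(35+69w+60\Gamma)+4\rho(3w-1+4\Gamma)+\rho^2(5-9w+44\Gamma).$$

Finally,

$$(4\pi)^{3/2}\bar\omega=\tfrac32T^{5/2}\mathrm{Li}_{5/2}+\tfrac{15}{32}T^{7/2}\mathrm{Li}_{7/2}+\dots,\qquad(4\pi)^3v_2v_4=\tfrac18T^6\,\mathrm{Li}_{5/2}\mathrm{Li}_{7/2}.$$

Comparing with Eq. (3.2), we obtain

$$l_*=\frac1{384}\Big(\frac{45\,Q}S+\frac{Q_1}{S^2}\Big). \tag{5.4}$$

## VI. Spontaneous Magnetization

The spontaneous magnetization is $\Sigma(T)=-\lim_{H\to0}\partial z/\partial(\mu H)$. For the terms computed above, this limit exists by inspection.

We must also make sure that the limit produces no further logarithms at the orders we have not computed. Singular dependence on $H$ can only come from static modes with momenta of order $\sqrt H$. After the other modes are integrated out [15], these are described by a three-dimensional classical O(3) model. Its $L$-loop graphs scale at least as $H^{1+L/2}$, up to logarithms of $H$. They therefore leave the term linear in $H$ untouched.

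Restoring $\gamma$ and writing $\tau=T/\gamma$, we find

$$\begin{aligned}\frac{\Sigma(T)}\Sigma={}&1-\alpha_0\tau^{3/2}-\alpha_1\tau^{5/2}-\alpha_2\tau^{7/2}-\alpha_3\tau^4-\alpha_4\tau^{9/2}-\alpha_5\tau^5-\alpha_6\tau^{11/2}\\&-\sum_{n=7}^{10}\alpha_n\tau^{(n+5)/2}-\alpha_L\,\tau^{15/2}\ln\frac{T_0}T+\mathcal O(\tau^8).\end{aligned} \tag{6.1}$$

The first four coefficients are those of Refs. [1,2], rescaled to the variable $\tau$. From Eqs. (3.2), (3.7) and (4.7),

$$\begin{aligned}\alpha_4&=\alpha_4^{free}+\frac1{(4\pi)^{9/2}\Sigma^3}\sum_{r,s,t\ge1}\frac{e_1R_0}{e_3^{3/2}},\\ \alpha_5&=\frac{l_*}{(4\pi)^3\Sigma}\Big[\zeta(\tfrac32)\zeta(\tfrac72)+\zeta^2(\tfrac52)\Big],\\ \alpha_6&=\alpha_6^{free}+\frac1{(4\pi)^{9/2}\gamma\Sigma^4}\sum_{r,s,t\ge1}\frac{e_1}{e_3^{3/2}}\big[(4l_1+2l_2)R_1+4l_2R_2-2l_3R_3\big],\\ \alpha_L&=\frac{136\pi-199\sqrt3}{3\cdot2^{19}\,\pi^{15/2}\,\Sigma^5}\,\zeta(\tfrac52)\Big[2\zeta(\tfrac32)\zeta(\tfrac72)+\zeta^2(\tfrac52)\Big]\approx\frac{1.011\times10^{-7}}{\Sigma^5}.\end{aligned} \tag{6.2}$$

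On the simple cubic lattice the free magnon density is $\sum_n[e^{-2n/\tau}I_0(2n/\tau)]^3$. Its expansion gives

$$\alpha_4^{free}=\frac{281\,\zeta(\frac92)}{2^{13}(4\pi)^{3/2}S},\qquad\alpha_6^{free}=\frac{13419\,\zeta(\frac{11}2)}{2^{19}(4\pi)^{3/2}S}.$$

With Eqs. (5.2) and (5.4), every term through $T^{11/2}$ is then fixed by $S$ and $J$. For example, $\alpha_5\approx1.93\times10^{-3}$ at $S=\frac12$.

The coefficient $\alpha_L$ involves no coupling beyond $\mathcal L^2_{eff}$, so the same formula holds for all three cubic lattices. It also holds for a centrosymmetric lattice with three different principal stiffnesses. A volume-preserving rescaling of the coordinates makes $\mathcal L^2_{eff}$ isotropic and replaces $\gamma$ by $(\gamma_1\gamma_2\gamma_3)^{1/3}$.

## VII. Conclusions and Outlook

The magnetization series of the O(3) ferromagnet has been extended from order $T^{9/2}$ to order $T^{11/2}$, with microscopic coefficients for the simple cubic lattice at every spin. The pattern of powers of $T^{1/2}$ proposed in Ref. [4] holds through $T^7$ and is then broken by the term $T^{15/2}\ln T$.

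This term is numerically tiny, and its interest lies in the structure of the series. It is universal, and it shows that the renormalized coupling constants of the ferromagnet first depend on the scale in the six-magnon part of $\mathcal L^8_{eff}$.

We have not computed the coefficients $\alpha_7,\dots,\alpha_{10}$ of the pure powers $T^6,\dots,T^{15/2}$, the last of which absorbs the choice of $T_0$. They require the finite parts of four- and five-loop graphs, together with further couplings from the two- and three-magnon problems on the lattice. None of these can change $\alpha_L$.
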